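\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rto}{\dashrightarrow}
\DeclareMathOperator{\BigC}{Big}
\DeclareMathOperator{\mult}{mult}
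\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\title[Models with comparable log discrepancies]{Finiteness of birational models with comparable log discrepancies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the birational contractions of a kawamata log terminal pair on which log
discrepancies drop by at most a fixed factor. They are finite in number if the boundary or
the log canonical divisor is big. For an arbitrary projective pair they are locally finite
on the big cone, and finite along any segment joining a big class to a rational
pseudo-effective class.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We show that a variety has few birational models, as long as its log discrepancies are not
allowed to collapse. Here is the simplest case, in which $a(E,X,\Delta)$ denotes the log
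discrepancy.

\begin{theorem}\label{t_simple}
Let $(X,\Delta)$ be a projective $\Q$-factorial kawamata log terminal pair such that
$\Delta$ or $K_X+\Delta$ is big, and fix $\epsilon>0$.

Then only finitely many birational contractions $\phi\colon X\rto Y$, with $Y$ projective
and $\Q$-factorial, satisfy
\[
a(E,Y,\phi_*\Delta)\geq \epsilon\, a(E,X,\Delta)\qquad\text{for every divisor $E$ over $X$.}
\]
\end{theorem}

The case $\epsilon=1$ covers the log terminal models, every variety met in any
$(K_X+\Delta)$-MMP, and every model which is crepant to one of these. Smaller values of
$\epsilon$ allow antiflips and contractions of $(K_X+\Delta)$-positive divisors. We do not
assume that $\phi$ factors into elementary steps.

Birkar, Cascini, Hacon and M\textsuperscript{c}Kernan \cite[Theorem 1.2]{BCHM} proved that a
pair as in \eqref{t_simple} has a log terminal model if $K_X+\Delta$ is pseudo-effective.
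They also proved that it has finitely many weak log canonical models. Their theorem has
recently been strengthened in two independent ways.

The first keeps bigness and allows any MMP. Han, Qi and Zhuang \cite{HQZ} bounded the Cartier
indices along such a program. Hashizume \cite{Has} then showed that all these programs
terminate and together reach finitely many varieties. Hu and Huang \cite{HH} treated the
relative case, and log canonical pairs whose boundary contains an ample divisor.

The second drops bigness and keeps to one particular MMP. Existence of minimal models is proved
in \cite{OAI}, and termination with ample scaling in \cite[Corollary 1.2]{HH}. Hacon and Wang
\cite{HW} treat the K\"ahler case.

Our main result extends both kinds of statement for kawamata log terminal pairs. It applies to
models which no MMP reaches, and to divisors which are not adjoint.

\begin{definition}\label{d_model}
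Let $\pi\colon X\to U$ be a projective morphism of normal quasi-projective varieties, with $X$
$\Q$-factorial. A \textbf{model} of $X$ is a birational contraction $\phi\colon X\rto Y$ over
$U$, where $Y$ is $\Q$-factorial and projective over $U$. We identify two models if the induced
map between them is an isomorphism, and we write $D_Y=\phi_*D$.

We call $Y$ a \textbf{nef model} of $D\in N^1(X/U)$ if $D_Y$ is nef over $U$ and
$p^*D\geq q^*D_Y$ on a common resolution $p\colon W\to X$, $q\colon W\to Y$. If $(X,\Delta)$ is
kawamata log terminal, we put
\[
\epsilon_\Delta(Y)=\inf_E\frac{a(E,Y,\Delta_Y)}{a(E,X,\Delta)}.
\]
\end{definition}

The number $\epsilon_\Delta(Y)$ is positive exactly when $(Y,\Delta_Y)$ is kawamata log
terminal, by \eqref{l_mult}. It is at least one exactly when $\phi$ is
$(K_X+\Delta)$-non-positive.

\begin{theorem}\label{t_main}
Let $(X,\Delta)$ be a $\Q$-factorial kawamata log terminal pair, projective over a normal
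quasi-projective variety $U$. Let $V\subset N^1(X/U)$ be the span of $K_X$ and the components of
$\Delta$. Fix $\epsilon>0$ and let $\cS$ be the set of models with
$\epsilon_\Delta(Y)\geq\epsilon$.
\begin{enumerate}
\item If $\cC\subset\BigC(X/U)+V$ is compact, then only finitely many $Y\in\cS$ are nef models of
a class in $\cC$.
\item If $V$ contains a class which is big over $U$, then $\cS$ is finite.
\item Suppose that $U$ is a point and that $D$ is a non-negative real combination of
pseudo-effective Cartier divisors. If $\cC\subset\BigC(X)$ is compact, then only finitely many
$Y\in\cS$ are nef models of a class $D+tB$, with $B\in\cC$ and $t>0$.
\end{enumerate}
\end{theorem}

Parts (1) and (3) make no positivity assumption on $\Delta$ or $K_X+\Delta$. The condition on
$\epsilon_\Delta$ is necessary as well as sufficient, since it holds for any finite set of kawamata
log terminal models. We list some consequences below.

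\subsection{Minimal models}

The first consequence applies under the hypotheses of \cite[Theorem 1.2]{BCHM}.

\begin{corollary}\label{c_all}
Let $(X,\Delta)$ be a kawamata log terminal pair, projective over a normal quasi-projective variety
$U$. Suppose that some real combination of $K_X$ and the components of $\Delta$ is big over $U$.

Then there are finitely many $(K_X+\Delta)$-non-positive birational contractions $X\rto Y$ over $U$
with $Y$ normal and projective over $U$. Each $Y$ has finitely many contraction morphisms $Y\to Z$,
with $Z$ projective over $U$, such that $-(K_Y+\Delta_Y)$ is nef over $Z$.
\end{corollary}

The second is an existence theorem for arbitrary divisors.

\begin{corollary}\label{c_exist}
Let $X$ be projective, $\Q$-factorial and kawamata log terminal. Let $D$ be a pseudo-effective
$\Q$-divisor or an effective $\R$-divisor, and let $B$ be big.

If $t_i>0$ tends to zero, $Y_i$ is a nef model of $D+t_iB$, and $\inf_i\epsilon_0(Y_i)>0$, then $Y_i$
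is a nef model of $D$ for $i\gg0$. In particular, a $D$-MMP with ample scaling whose terms $X_i$ are
kawamata log terminal is finite if and only if $\inf_i\epsilon_0(X_i)>0$.
\end{corollary}

When $D=K_X+\Delta$ is kawamata log terminal, the condition on $\epsilon_0(X_i)$ is automatic, and we
recover termination with scaling.

\subsection{Foliations}

The freedom to take $\epsilon<1$ is useful when the steps need not be $K_X$-negative. This happens for
adjoint foliated structures, whose MMP is developed in \cite{CHLMSSX} in the algebraically integrable
case. The next result needs no integrability.

\begin{corollary}\label{c_foliation}
Let $X$ be projective, $\Q$-factorial and kawamata log terminal, and let $\cF$ be a log canonical
foliation on $X$. Put $D=(1-t)K_X+tK_\cF$, where $0\leq t<1$.
\begin{enumerate}
\item If $D$ is big, then $X$ has finitely many $D$-non-positive models which are kawamata log terminal.
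Hence every $D$-MMP with kawamata log terminal terms is finite.
\item If $D$ is pseudo-effective and $t\in\Q$, then every $D$-MMP with ample scaling and kawamata log
terminal terms is finite.
\end{enumerate}
\end{corollary}

\subsection{Sharpness}

In \S\ref{s_examples} we show that \eqref{t_simple} fails in Kodaira dimension $\dim X-1$, and that it
fails if the condition on log discrepancies is replaced by the condition that $Y$ is terminal. In both
cases there are infinitely many isomorphism classes. We also note that (3) of \eqref{t_main} fails for
general pseudo-effective $\R$-divisors.

\section{Description of the proof}

In this section $X$ is $\Q$-factorial, kawamata log terminal, of dimension $n$ and projective over a normal
quasi-projective variety $U$.

Fix a normal projective compactification $\bar X$ of $X$ and an ample $\Q$-divisor $\bar H$ on it. Put
$H=\bar H|_X$ and
\[
\cG=\{\,\bar G|_X \mid 0\leq\bar G\sim_\Q\bar H\,\}.
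\]
By a \textit{valuation} we mean a positive integer multiple $v$ of $\ord_E$, for a divisor $E$ over $X$. For a
model $Y$ and an $\R$-divisor $D$ on $X$, put
\[
\lambda_{Y,v}(D)=v(D)-v(D_Y).
\]
By the negativity lemma this is a linear function on $N^1(X/U)$.

A set $\cS$ of models is \textit{tame} if there is a constant $c>0$ such that $a(v,X)\leq c\,a(v,Y)$ for all
$Y\in\cS$ and all $v$. In this case $T(\cS)\subset N^1(X/U)$ denotes the subspace of classes $D$ for which
$|\lambda_{Y,v}(D)|/a(v,Y)$ is bounded independently of $Y\in\cS$ and $v$.

\begin{theorema}[Finiteness of models]\label{t_A}
Fix $t>0$. The set $\cM_t$ of models $Y$ such that $(Y,tG_Y)$ is kawamata log terminal for every $G\in\cG$ is
finite.
\end{theorema}

\begin{theorema}[Big classes]\label{t_B}
Let $\cS$ be tame and let $\cC\subset\BigC(X/U)+T(\cS)$ be compact. Let $D$ be a class and $Y_0$ a model such that
$\lambda_{Y,v}(D)\leq\lambda_{Y_0,v}(D)$ for all $Y\in\cS$ and all $v$.

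Then only finitely many $Y\in\cS$ are nef models of a class in $\cC+\R_{\geq0}D$.
\end{theorema}

\begin{theorema}[Pseudo-effective classes]\label{t_C}
Suppose that $U$ is a point. Let $\cS$ be tame, let $\cC\subset\BigC(X)$ be compact, and let $D$ be a non-negative real
combination of pseudo-effective Cartier divisors.

Then only finitely many $Y\in\cS$ are nef models of a class in $\cC+\R_{\geq0}D$.
\end{theorema}

They are proved in the following order:
\begin{itemize}
\item Theorem~\ref{t_A} in dimension less than $n$ implies Theorem~\ref{t_A}$_n$, see \S\ref{s_A}.
\item Theorem~\ref{t_A}$_n$ implies Theorem~\ref{t_B}$_n$, see \S\ref{s_B}.
\item Theorem~\ref{t_B}$_n$ implies Theorem~\ref{t_C}$_n$, see \S\ref{s_C}.
\end{itemize}

\subsection{Sketch of the proof}

For small maps of projective varieties, Theorem~\ref{t_A} is essentially \cite[Theorem 1.3]{Has}, and
\cite[\S5]{HH} adapts the argument to the relative case. We follow Hashizume's strategy. The index bound of
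\cite{HQZ} leaves finitely many classes of extremal curves. One runs an MMP of bounded length from $Y$, controls the
end products by induction, and retraces the steps. As our models may contract arbitrary divisors, we add a second kind
of step, which extracts a divisor.

For Theorem~\ref{t_B}, we observe that a nef model of $L$ maximises $\lambda_{Y,v}(L)$. If $L$ is big, this bounds
$\lambda_{Y,v}(H)$ from below, and so places $Y$ in $\cM_t$. Local finiteness on the big cone goes back to Kawamata
\cite{Kaw}, for minimal models of Calabi--Yau fibre spaces.

For Theorem~\ref{t_C}, suppose that $Y_i$ is a nef model of $D+t_iB_i$, where $t_i\to0$. Then $\lambda_{Y_i,v}(D)$
converges to Nakayama's invariant $\sigma_v(D)$, uniformly in $v$. We deduce that the Cartier index of $D_{Y_i}$ is
bounded. These two steps adapt to an arbitrary divisor the argument given for $K_X+\Delta$ in \cite{HW}, which is
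credited there to preprints of OpenAI. The last step in \cite{HW} applies a vanishing theorem to a flip, and this is not
available to us. Instead we show that the limit is attained on valuations of bounded log discrepancy. Izumi's inequality
then shows that it is attained on all valuations, and Theorem~\ref{t_B} applies.

The only unpublished result used in the proofs is \eqref{t_characters}, and it is needed only for Theorem~\ref{t_C}.

\subsection{Remaining conjectures}

We do not prove the following.

\begin{conjecture}
Every sequence of flips for a kawamata log terminal pair is finite.
\end{conjecture}

The difficulty is that the nef cones in an infinite sequence could approach the boundary of the big cone tangentially, or
at an irrational ray. Finiteness of all non-positive models is false in general, by \eqref{e_kappa}, so a proof would have
to use that the models form a chain. We also do not know whether the ray $\R_{\geq0}D$ in Theorem~\ref{t_C} can be replaced
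by a rational polyhedral cone.

\section{Preliminary results}

\subsection{Notation and conventions}

The ground field is $\CC$, and the terminology is that of \cite{BCHM}. Log discrepancies are extended to valuations by
homogeneity. We write $f\lesssim g$ if $f\leq cg$, for a constant $c>0$ which does not depend on the valuation, the model or
the divisor being varied.

\subsection{Multiplicities}

\begin{lemma}\label{l_mult}
Let $(X,\Delta)$ be a $\Q$-factorial kawamata log terminal pair.
\begin{enumerate}
\item We have $v(G)\lesssim a(v,X,\Delta)$ for $G\in\cG$. If $X$ is projective, the same holds for all $\R$-divisors $G\geq0$ whose
class lies in a given bounded set.
\item If $F$ is a fixed $\R$-Cartier divisor on a variety projective and birational over $X$, then $|v(F)|\lesssim a(v,X,\Delta)$.
\end{enumerate}
In particular $a(v,X)\lesssim a(v,X,\Delta)$, and $a(v,W)\lesssim a(v,X,\Delta)$ for a fixed resolution $W$.
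\end{lemma}
\begin{proof}
Take a resolution $\bar W\to\bar X$ whose restriction $W\to X$ is a log resolution of $(X,\Delta)$. The pullbacks of the divisors $\bar G$
have bounded degree, so their multiplicity at any point is at most some constant $M$. Hence $v(G)\leq Ma(v,W)$, by \cite[9.5.13]{Laz}. If
the crepant boundary on $W$ has coefficients at most $1-\eta$, with $0<\eta\leq1$, then $a(v,X,\Delta)\geq\eta\,a(v,W)$. This gives (1).

For (2), both $F$ and $-F$ are bounded above by a multiple of the pullback of some $G\in\cG$.
\end{proof}

\begin{lemma}\label{l_max}
If $Y$ is a nef model of $L$, then $\lambda_{Y',v}(L)\leq\lambda_{Y,v}(L)$ for every model $Y'$ and every $v$. In particular
$\lambda_{Y',v}(H)\leq0$.
\end{lemma}
\begin{proof}
Let $p$, $q$, $q'$ be the maps from a common resolution to $X$, $Y$, $Y'$. Put $F=q'^*L_{Y'}-q^*L_Y$. Then $-F$ is $q'$-nef and
$q'_*F=q'_*(p^*L-q^*L_Y)\geq0$. The negativity lemma gives $F\geq0$. The last statement is the case $Y=X$.
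\end{proof}

\subsection{Cartier indices}

The following argument is from \cite{HQZ}.

\begin{lemma}\label{l_index}
There is a positive integer $N$ such that $NP$ is Cartier, for every $Y\in\cM_1$ and every integral Weil divisor $P$ on $Y$.
\end{lemma}
\begin{proof}
Let $w$ be a real valuation centred at a closed point $y\in Y$, with finite log discrepancy $a$. Let $m$ be sufficiently divisible. Trivialising
$mH_Y$ at $y$ embeds $H^0(\bar X,m\bar H)$ in $\cO_{Y,y}$. A non-zero element of the image is a local equation of $mG_Y$ for some $G\in\cG$, so
its value under $w$ is at most $ma$. Thus the ideal $\{w>ma\}$ has colength at least $h^0(\bar X,m\bar H)$, and $a^n\vol(w)\geq\bar H^n$.

It follows that the local volume $\widehat{\vol}(y,Y)$ is at least $\bar H^n$. By \cite[Corollary 1.4]{XZ}, the Cartier index of $P$ at $y$ is at most
$n^n/\widehat{\vol}(y,Y)$.
\end{proof}

\subsection{Fano fibrations}

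\begin{lemma}\label{l_base}
Let $f\colon Y\to Z$ be a projective contraction of $\Q$-factorial quasi-projective varieties, such that $-K_Y$ is $f$-ample. Let $G\geq0$ be a
$\Q$-divisor on $Z$. If $(Y,f^*G)$ is kawamata log terminal, then so is $(Z,G)$.
\end{lemma}
\begin{proof}
By adding a general ample divisor to $f^*G$, we get a kawamata log terminal pair $(Y,\Theta)$ with $\Theta\geq f^*G$ and $K_Y+\Theta\sim_{\Q,Z}0$. Let $B$ and
$M$ be the discriminant and the moduli part on $Z$, so that $B\geq G$. By \cite[Theorems 0.2 and 3.1]{Amb}, on a sufficiently high resolution $h\colon Z'\to Z$ we
have
\[
K_{Z'}+B'+M'=h^*(K_Z+B+M),
\]
where $B'$ has normal crossings and coefficients less than one, $M'$ is $h$-nef, $h_*B'=B$ and $h_*M'=M$. The negativity lemma gives $M'\leq h^*M$. Hence $(Z,B)$ is
kawamata log terminal.
\end{proof}

\subsection{Valuations of bounded log discrepancy}

The next result is \cite[Theorem 4.1]{HW}, where it is quoted from a preprint of OpenAI.

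\begin{theorem}\label{t_characters}
Let $o_i\in V_i$ be a sequence of closed points on affine Gorenstein kawamata log terminal varieties of fixed dimension $n\geq2$. Let $g_i$ be an automorphism of $V_i$
of finite order which fixes $o_i$, and suppose that $\omega_{V_i}$ has a $g_i$-semi-invariant generator.

After passing to a subsequence, there are an integer $l>0$ and real-valued divisorial valuations $w_i$ centred at $o_i$, with $a(w_i,V_i)$ bounded, such that
\[
w_i(h)\equiv l\theta \pmod\Z
\]
whenever $h\neq0$ is a rational function with $g_i^*h=e^{2\pi\sqrt{-1}\theta}h$.
\end{theorem}

\begin{corollary}\label{c_characters}
Let $y_i\in Y_i$ be a sequence of closed points on $\Q$-factorial kawamata log terminal varieties of dimension $n\geq2$.
\begin{enumerate}
\item Along a subsequence there are valuations $v_i$ centred at $y_i$ with $a(v_i,Y_i)$ bounded.
\item Let $D_{i,1},\dots,D_{i,r}$ be integral Weil divisors on $Y_i$, whose Cartier indices at $y_i$ are not all bounded. Then there is a non-zero vector $u\in\Z^r$ with the
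following property. For every $\alpha\in\R$ there are an integer $l>0$, a subsequence, and valuations as in (1), such that $v_i(D_{i,k})\to l\alpha u_k$ in $\R/\Z$ for every
$k$.
\end{enumerate}
\end{corollary}
\begin{proof}
The divisors $K_{Y_i}$ and $D_{i,k}$ generate a finite subgroup of the local class group at $y_i$. Let $V_i$ be the associated cover of a small affine neighbourhood of $y_i$. It is
\'etale in codimension one, its Galois group $G_i$ is abelian, and it has a single point $o_i$ over $y_i$. The variety $V_i$ is Gorenstein and kawamata log terminal, and the pullback of
$D_{i,k}$ is Cartier. As $G_i$ fixes $o_i$, after shrinking we may choose a semi-invariant generator of $\omega_{V_i}$, and semi-invariant equations $h_{i,k}$ of these pullbacks. Let
$\chi_{i,k}\colon G_i\to\R/\Z$ be the character of $h_{i,k}$.

Given $g_i\in G_i$, let $v_i$ be the restriction to $\CC(Y_i)$ of the valuation $w_i$ from \eqref{t_characters}. It is divisorial and takes integer values. Moreover
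$a(v_i,Y_i)=a(w_i,V_i)$ and $v_i(D_{i,k})\equiv l\chi_{i,k}(g_i)$. Taking $g_i=1$ gives (1).

If $m\chi_{i,k}=0$, then $h_{i,k}^m$ descends and $mD_{i,k}$ is Cartier at $y_i$. So in (2) the images of $G_i$ in $(\R/\Z)^r$ have unbounded order. A subsequence of these images, with
orders tending to infinity, converges in the Hausdorff topology to a closed subgroup. This subgroup is infinite, because a torus has no small subgroups. Hence it contains the image of $\R u$
for some non-zero $u\in\Z^r$. Now choose $g_i$ whose images converge to $\alpha u$.
\end{proof}

\section{Finiteness of models}\label{s_A}

In this section we prove Theorem~\ref{t_A}. If $n\leq1$ there is only one model. So let $n\geq2$, and assume the theorem in smaller dimension.

After scaling $\bar H$, it suffices to show that $\cM_2$ is finite. We may assume that $H\in\cG$ is a general ample $\Q$-divisor and that $(X,H)$ is kawamata log terminal. Choose $N$ as in
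\eqref{l_index}, so divisible that $NH_Y$ is also Cartier for all $Y\in\cM_1$. Put
\[
\delta=\frac1{2nN}\qquad\text{and}\qquad\cM=\cM_{1+\delta}.
\]
Then $\cM_2\subset\cM\subset\cM_1$, and we show that $\cM$ is finite.

Pick distinct prime divisors $D_1,\dots,D_r$ on $X$ which span $N^1(X/U)$ even when any one of them is omitted. Pick $c>0$ and $G_j\in\cG$ with $cD_j\leq G_j$. Let $\Gamma$ be the set of linear
functions $\gamma$ on $N^1(X/U)$ such that
\[
N\gamma(D_j)\in\Z\qquad\text{and}\qquad|\gamma(D_j)|\leq\frac{2n}{\delta c}
\]
for all but at most one $j$. This set is finite.

Suppose that an extremal ray $R$ of $\overline{\operatorname{NE}}(Y/U)$ is spanned by a curve. Let $\Sigma$ be a curve of least degree in $R$. The \textit{class} of $R$ is the function
$\gamma(D)=D_Y\cdot\Sigma$. The bound on the length of extremal rays, \cite[Theorem 3.8.1]{BCHM}, gives
\begin{equation}\label{e_length}
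(K_Y+\Theta)\cdot\Sigma\geq-2n \tag{$\ast$}
\end{equation}
for every kawamata log terminal pair $(Y,\Theta)$.

\begin{lemma}\label{l_step}
Let $Y\in\cM$ and let $R$ be a $(K_Y+H_Y)$-negative extremal ray over $U$. Then the class of $R$ lies in $\Gamma$. If $R$ gives a flip or a divisorial contraction $Y\rto Y'$, then $Y'\in\cM$.
\end{lemma}
\begin{proof}
We have $0\leq G_j\pm\delta cD_j\leq(1+\delta)G_j$, so \eqref{e_length} applies to the transforms of these divisors. As $(K_Y+G_{j,Y})\cdot\Sigma<0$, we get
$\pm\delta c\,D_{j,Y}\cdot\Sigma\geq-2n$. Hence $\gamma\in\Gamma$.

Next, $(K_Y+H_Y)\cdot\Sigma\leq-1/N$, and \eqref{e_length} with $\Theta=0$ gives $H_Y\cdot\Sigma\leq2n$. Therefore $(K_Y+(1+\delta)H_Y)\cdot\Sigma\leq0$. So $Y\rto Y'$ is
$(K_Y+(1+\delta)G_Y)$-non-positive for every $G\in\cG$, and $Y'\in\cM$.
\end{proof}

\begin{lemma}\label{l_extract}
Let $Y\in\cM$ and let $P$ be a prime divisor on $X$ with $a(P,Y,H_Y)<a(P,X,H)$. Then there are $Y'\in\cM$ and an extremal contraction $g\colon Y'\to Y$ whose exceptional divisor is $P$. The class of the
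contracted ray lies in $\Gamma$.
\end{lemma}
\begin{proof}
The divisor $P$ is exceptional over $Y$ and $a(P,Y,H_Y)<1$. By \cite[Corollary 1.4.3]{BCHM} there is a projective birational morphism $g\colon Y'\to Y$ which extracts only $P$, with $Y'$ $\Q$-factorial. Then $Y'$
is a model of $X$, and $\rho(Y'/Y)=1$ as $Y$ is $\Q$-factorial.

The number $e=a(P,X,G)-a(P,Y,G_Y)>0$ does not depend on $G\in\cG$, and
\[
K_{Y'}+G_{Y'}+eP=g^*(K_Y+G_Y).
\]
By \eqref{l_max} we have $G_{Y'}\leq g^*G_Y$. Hence
\[
K_{Y'}+(1+\delta)G_{Y'}\leq g^*(K_Y+(1+\delta)G_Y),
\]
and $Y'\in\cM$.

Suppose that $D_j\neq P$, so that $D_{j,Y'}\cdot\Sigma\geq0$. The divisor
\[
\Theta=G_{j,Y'}+eP+\delta c\,(g^*D_{j,Y}-D_{j,Y'})
\]
is effective, and is at most the crepant boundary for $(Y,G_{j,Y}+\delta cD_{j,Y})$. So $(Y',\Theta)$ is kawamata log terminal. As $K_{Y'}+\Theta\equiv_Y-\delta cD_{j,Y'}$, the inequality \eqref{e_length} gives
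$\delta c\,D_{j,Y'}\cdot\Sigma\leq2n$.
\end{proof}

We call the passage from $Y$ to $Y'$ in \eqref{l_step} or \eqref{l_extract} a \textit{move}.

\begin{lemma}\label{l_back}
Each $Y'\in\cM$ is obtained by a move from only finitely many $Y\in\cM$.
\end{lemma}
\begin{proof}
For an extraction, the class $\gamma\in\Gamma$ determines the ray contracted by $Y'\to Y$, and so it determines $Y$.

For a flip of class $\gamma$, the flipped ray on $Y'$ is spanned by $-\gamma$. This determines the base $Z$ of the flip, and $Y=\Proj_Z\bigoplus_m\cO_Z(-mN(K_Z+H_Z))$.

For a divisorial contraction $g\colon Y\to Y'$, the exceptional divisor $P$ is one of the finitely many divisors contracted by $X\rto Y'$. It determines $Y=\Proj_{Y'}\bigoplus_m g_*\cO_Y(-mP)$.
\end{proof}

\begin{lemma}\label{l_length}
From any $Y\in\cM$ one can reach, in at most $\rho(X/U)+|\Gamma|$ moves, either a weak log canonical model of $(X,H)$ over $U$, or a model with a $(K+H)$-Mori fibre space structure over $U$.
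\end{lemma}
\begin{proof}
An extraction raises the Picard number, which is at most $\rho(X/U)$. So after at most $\rho(X/U)$ extractions we may assume that $a(P,Y,H_Y)\geq a(P,X,H)$ for every prime divisor $P$ on $X$.

Consider those $\gamma\in\Gamma$ which factor through $N^1(Y/U)$ and are negative on $K_X+H$. Choose an ample $\R$-divisor $L$ on $Y$, with $K_Y+H_Y+L$ nef and kawamata log terminal, such that the ratios
$\gamma(L)/\gamma(K_X+H)$ are distinct for non-proportional $\gamma$. Run the $(K_Y+H_Y)$-MMP over $U$ with scaling of $L$, by \cite[Corollary 1.4.2]{BCHM}. By \eqref{l_step}, its birational steps are moves, with classes
$\gamma_i\in\Gamma$. The scaling numbers $-\gamma_i(K_X+H)/\gamma_i(L)$ do not increase.

If two consecutive scaling numbers were equal, then $\gamma_{i+1}$ would be a positive multiple of $\gamma_i$. This is impossible after a flip, because $-\gamma_i$ is then a positive multiple of the class of a curve. It is impossible
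after the contraction of a divisor $P$, because $\gamma_i(P)<0=\gamma_{i+1}(P)$. So the $\gamma_i$ are distinct, and there are at most $|\Gamma|$ steps.

Log discrepancies do not decrease along this MMP. Hence, if it ends with $K+H$ nef, the end product is a weak log canonical model of $(X,H)$, by \cite[Lemma 3.6.3]{BCHM}.
\end{proof}

\begin{lemma}\label{l_mfs}
Only finitely many $Y\in\cM$ admit a $(K_Y+H_Y)$-Mori fibre space structure $f\colon Y\to Z$ over $U$.
\end{lemma}
\begin{proof}
We may fix the class $\gamma\in\Gamma$ of the contracted ray. As $H_Y$ is big over $U$, the divisor $-K_Y$ is $f$-ample. By \cite[3.17, 3.18]{KM}, the base $Z$ is $\Q$-factorial, and each vertical prime divisor of $Y$ is the full
inverse image of a prime divisor of $Z$. A prime divisor of $Y$ is horizontal exactly when $\gamma$ is positive on it.

A rational function lies in $\CC(Z)$ if and only if it has no horizontal pole on $Y$, that is, if and only if $\gamma$ vanishes on its divisor of poles on $X$. So $\gamma$ determines the subfield $F=\CC(Z)\subset\CC(X)$.

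We first bound the possibilities for $Z$. Take any variety projective over $U$ with function field $F$. Only finitely many prime divisors of $X$ have centre of codimension at least two on it. Each prime divisor of each $Z$ is dominated by a
prime divisor of $X$. So after blowing up we get a smooth variety $Z_0$, projective over $U$, such that every $Z$ is a model of $Z_0$.

Choose $\bar Z_0$, $\bar H'\geq0$ and $\cG'$ for $Z_0$. Let $p\colon\bar W\to\bar X$ and $h\colon\bar W\to\bar Z_0$ resolve the map $\bar X\rto\bar Z_0$. There are $k>0$ and $Q\geq0$ such that
$p_*h^*\bar H'+Q\sim_\Q k\bar H$. Given $G'\in\cG'$, define $G\in\cG$ by $k\bar G=p_*h^*\bar G'+Q$. Every prime divisor of $Y$ has centre of codimension at most one on $Z$, and $Z\rto Z_0$ is an isomorphism at such points. Therefore
$f^*G'_Z\leq kG_Y$. By \eqref{l_base}, the pair $(Z,\frac1kG'_Z)$ is kawamata log terminal. By induction there are finitely many $Z$.

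Now fix $Z$ as well. A horizontal prime divisor $P$ of $X$ survives on $Y$ if and only if $\gamma(P)>0$. The surviving vertical divisors consist of exactly one divisor over each prime divisor of $Z$. Comparing with one fixed $Y$, we see that $X$
has finitely many divisors over each prime divisor of $Z$, and only one over all but finitely many of them. So there are finitely many possibilities for the set of divisors contracted by $X\rto Y$. Two models with the same set are isomorphic in
codimension one, and on both of them $-K$ is ample over $Z$. Hence they coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_A}]
By \cite[Theorem E]{BCHM} and \eqref{l_mfs}, there are finitely many end products in \eqref{l_length}. The number of moves is bounded, so $\cM$ is finite by \eqref{l_back}.
\end{proof}

\section{Big classes}\label{s_B}

\begin{proof}[Proof of Theorem~\ref{t_B}]
The big cone is open. So each point of $\cC$ has a neighbourhood of the form $S+rH+\Pi$, where $S\in T(\cS)$, $r>0$, and $\Pi$ is the convex hull of finitely many effective divisors. By compactness we may replace $\cC$ by one such set.

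Suppose that $Y\in\cS$ is a nef model of $B+mD$, where $B=S+rH+P$, $P\in\Pi$ and $m\geq0$. By \eqref{l_max},
\[
\lambda_{Y,v}(B+mD)\geq\lambda_{Y_0,v}(B+mD).
\]
The hypothesis on $D$ then gives $\lambda_{Y,v}(B)\geq\lambda_{Y_0,v}(B)$. As $P\geq0$ we have $\lambda_{Y,v}(P)\leq v(P)$. Therefore
\[
-r\lambda_{Y,v}(H)\leq\lambda_{Y,v}(S)+v(P)-\lambda_{Y_0,v}(B).
\]
The first term on the right is $\lesssim a(v,Y)$, since $S\in T(\cS)$. The other two are $\lesssim a(v,X)\lesssim a(v,Y)$, by \eqref{l_mult} applied at the vertices of $\Pi$. So for $G\in\cG$,
\[
v(G_Y)=v(G)-\lambda_{Y,v}(H)\lesssim a(v,Y).
\]
Thus $Y\in\cM_t$ for some $t>0$ which does not depend on $Y$, and Theorem~\ref{t_A} applies.
\end{proof}

\section{Pseudo-effective classes}\label{s_C}

In this section $U$ is a point and $\bar X=X$. Fix a resolution $p\colon W\to X$. For a pseudo-effective class $D$ and $t>0$, put, following \cite{Nak},
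\[
s_v(D,t)=\inf\{\,v(G)\mid 0\leq G\equiv D+tH\,\},\qquad\sigma_v(D)=\lim_{t\to0}s_v(D,t).
\]
The function $s_v(D,t)$ does not increase with $t$, and $0\leq\sigma_v(D)\lesssim a(v,X)$ by \eqref{l_mult}. For any model $Y$ we have $v(G_Y)=v(G)-\lambda_{Y,v}(D+tH)$, and so
\begin{equation}\label{e_tau}
\sigma_v(D)-\lambda_{Y,v}(D)=\lim_{t\to0}\,\inf\{\,v(G_Y)\mid0\leq G\equiv D+tH\,\}\geq0. \tag{$\ast\ast$}
\end{equation}

The next two lemmas follow \cite[\S3]{HW}.

\begin{lemma}\label{l_uniform}
For each integer $m>0$ there are a non-zero ideal sheaf $I_m$ on $W$ and a number $\tau_m>0$ such that, for all $v$ and all $0<t\leq\tau_m$,
\[
v(I_m)\leq m\,s_v(D,t)\leq m\,\sigma_v(D)\leq v(I_m)+a(v,W).
\]
\end{lemma}
\begin{proof}
For an $\R$-divisor $F\geq0$ on $W$, the multiplier ideal satisfies
\[
v(F)-a(v,W)\leq v(\cJ(F))\leq v(F).
\]
The first inequality holds by definition. For the second, subadditivity \cite[9.5.20]{Laz} gives $\cO_W(-\lceil kF\rceil)\subset\cJ(kF)\subset\cJ(F)^k$, and we let $k\to\infty$.

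Let $I_{m,t}$ be the sum of the ideals $\cJ(mp^*G)$, over all $0\leq G\equiv D+tH$. Then
\[
v(I_{m,t})\leq m\,s_v(D,t)\leq v(I_{m,t})+a(v,W).
\]
Adding a general ample divisor with small coefficients to $G$ does not change $\cJ(mp^*G)$. So $I_{m,t'}\subset I_{m,t}$ for $t'<t$. By Nadel vanishing and Castelnuovo--Mumford regularity, there is a line bundle $M$ such that $I_{m,t}\otimes M$ is globally
generated for all $t\leq1$. As $H^0(W,M)$ has finite dimension, $I_{m,t}$ is a fixed ideal $I_m$ for all small $t$. The upper bound for $\sigma_v(D)$ follows by letting $t\to0$.
\end{proof}

\begin{lemma}\label{l_countable}
There is a countable set $\Lambda\subset\R$ which contains the limit of every convergent sequence $\sigma_{v_i}(D)$ for which $a(v_i,X)$ is bounded.
\end{lemma}
\begin{proof}
Choose a tower of resolutions $W\leftarrow W_1\leftarrow W_2\leftarrow\cdots$ such that $I_1,\dots,I_m$ become invertible on $W_m$, and their product defines a divisor with simple normal crossings support. Let $v_i$ be a sequence as in the statement. By
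\eqref{l_mult}, $a(v_i,W)\leq R$ for some $R$.

The numbers $a(v_i,W_m)$ are positive integers which do not increase with $m$. After passing to a diagonal subsequence, for each $m$ they are eventually equal to some $b_m$. Choose $M$ such that $b_m=b_M$ for $m\geq M$.

Fix $m\geq M$. For $i\gg0$ we have $v_i(K_{W_m/W_M})=0$, so $W_m\to W_M$ is an isomorphism at the generic point of the centre of $v_i$. Let $Q$ run over the prime divisors on $W_M$ along which one of $I_1,\dots,I_m$ vanishes. These have normal crossings at that
point. Hence
\[
v_i(I_m)=\sum_Q\ord_Q(I_m)\,v_i(Q)\qquad\text{and}\qquad\sum_Qv_i(Q)\leq R.
\]
After passing to another diagonal subsequence, each $v_i(Q)$ is eventually equal to an integer $c_Q\geq0$. Letting $m$ grow, we see that $(c_Q)$ is a function with finite support on a countable set which depends only on $M$. By \eqref{l_uniform},
\[
\lim_i\sigma_{v_i}(D)=\lim_m\frac1m\sum_Q\ord_Q(I_m)\,c_Q.
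\]
There are countably many possibilities for $M$ and $(c_Q)$.
\end{proof}

\begin{lemma}\label{l_converge}
Let $\cC\subset\BigC(X)$ be compact. Suppose that $Y_i$ is a nef model of $D+t_iB_i$, where $B_i\in\cC$ and $t_i>0$ tends to zero. Then there are numbers $\delta_i\to0$ such that, for all $v$,
\[
0\leq\sigma_v(D)-\lambda_{Y_i,v}(D)\leq\delta_i\,a(v,X).
\]
\end{lemma}
\begin{proof}
Choose $k>0$ such that $kH-B$ is ample for all $B\in\cC$, and put $L=D+t_iB_i$. On a common resolution $p'\colon W'\to X$, $q\colon W'\to Y_i$,
\[
p'^*(D+t_ikH)=(p'^*L-q^*L_{Y_i})+\bigl(q^*L_{Y_i}+t_ip'^*(kH-B_i)\bigr).
\]
The first term is effective. The second is nef and big, so it has effective representatives on which $v$ is arbitrarily small. The sum is numerically trivial over $X$, so it is the pullback of its pushforward. Hence
\[
s_v(D,t_ik)\leq\lambda_{Y_i,v}(L)=\lambda_{Y_i,v}(D)+t_i\lambda_{Y_i,v}(B_i).
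\]
Choosing an effective representative of $B_i$, we get $\lambda_{Y_i,v}(B_i)\lesssim a(v,X)$ from \eqref{l_mult}. The upper bound now follows from \eqref{l_uniform}. The lower bound is \eqref{e_tau}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_C}]
We may assume that $n\geq2$ and $D\not\equiv0$. Suppose that infinitely many distinct $Y_i\in\cS$ are nef models of classes $B_i+m_iD$, with $B_i\in\cC$. For each $m$, the set $\cC+[0,m]D$ is a compact subset of the big cone. So $m_i\to\infty$, by Theorem~\ref{t_B}
applied with the zero class. Thus \eqref{l_converge} applies, with $t_i=1/m_i$. We write $\lambda_{i,v}=\lambda_{Y_i,v}$.

The class of $D$ lies in a rational polyhedral cone of pseudo-effective classes. Intersect this cone with the smallest rational subspace containing $D$, and triangulate. This gives $D\equiv\sum_{k=1}^rx_kD_k$, where the $D_k$ are pseudo-effective Cartier divisors and the
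$x_k>0$ are linearly independent over $\Q$. We have $\lambda_{i,v}(D_k)\leq\sigma_v(D_k)\lesssim a(v,X)$ and $\lambda_{i,v}(D)\geq-\delta_ia(v,X)$. Therefore
\begin{equation}\label{e_bounded}
|\lambda_{i,v}(D_k)|\lesssim a(v,X). \tag{$\dagger$}
\end{equation}

\smallskip
\textit{Step 1. The Cartier indices of the divisors $(D_k)_{Y_i}$ are bounded.}

Suppose not, and let $u$ be the vector given by (2) of \eqref{c_characters}. Fix $\alpha\in\R$, and take the corresponding $l$ and $v_i$. As $\cS$ is tame, $a(v_i,X)$ is bounded. The numbers $v_i(D_k)$ are integers. So by \eqref{e_bounded} we may pass to a subsequence along which
$\lambda_{i,v_i}(D_k)\to n_k-l\alpha u_k$, for some integers $n_k$. By \eqref{l_converge} and \eqref{l_countable},
\[
\sum_kx_kn_k-l\alpha\sum_kx_ku_k=\lim_i\sigma_{v_i}(D)\in\Lambda.
\]
Since $\sum x_ku_k\neq0$, this confines $\alpha$ to a countable set. But $\alpha$ was arbitrary.

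\smallskip
\textit{Step 2. For each $R$ there is an index $i(R)$ such that $\lambda_{i,v}(D)=\sigma_v(D)$ whenever $i\geq i(R)$ and $a(v,X)\leq R$.}

By Step 1 and \eqref{e_bounded}, the numbers $\lambda_{i,v}(D)$ with $a(v,X)\leq R$ lie in a finite set $\Phi$, which does not depend on $i$ or $v$. For each such $v$, the limit $\sigma_v(D)$ also lies in $\Phi$. By \eqref{l_converge}, it is enough that $\delta_iR$ be less than the
distance between any two points of $\Phi$.

\smallskip
\textit{Step 3. There is an index $i$ such that $\lambda_{i,v}(D)=\sigma_v(D)$ for every $v$.}

Suppose not. For each $i$ choose $w_i$ with $\sigma_{w_i}(D)>\lambda_{i,w_i}(D)$, and a closed point $y_i$ in the centre of $w_i$ on $Y_i$. By (1) of \eqref{c_characters} and tameness, along a subsequence there are valuations $v_i$ centred at $y_i$ with $a(v_i,X)$ bounded.

Take a resolution of $Y_i$ on which $w_i$ is given by a divisor, and a closed point $z$ of this divisor over $y_i$. On $\cO_{Y_i,y_i}$ the valuation $w_i$ is at most a multiple of $\ord_z$. By Izumi's theorem \cite{Rees}, any two divisorial valuations centred at $y_i$ are bounded by multiples of each
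other on $\cO_{Y_i,y_i}$. So there is a constant $c_i>0$ with $w_i(F)\leq c_iv_i(F)$ for every $\R$-divisor $F\geq0$ on $Y_i$. Now \eqref{e_tau} gives $\sigma_{v_i}(D)>\lambda_{i,v_i}(D)$, which contradicts Step 2.

\smallskip
Let $Y_0$ be the model found in Step 3. By \eqref{e_tau} we have $\lambda_{Y,v}(D)\leq\lambda_{Y_0,v}(D)$ for every model $Y$. So Theorem~\ref{t_B} shows that there are finitely many $Y_i$, a contradiction.
\end{proof}

\section{Proof of Theorems}

\begin{proof}[Proof of \eqref{t_main}]
For $Y\in\cS$ we have
\[
a(v,Y)\geq a(v,Y,\Delta_Y)\geq\epsilon\,a(v,X,\Delta)>0.
\]
So $\cS$ is tame, by \eqref{l_mult}. The same inequalities show that
\[
\lambda_{Y,v}(K_X+\Delta)=a(v,Y,\Delta_Y)-a(v,X,\Delta)
\]
lies between $-a(v,Y)/\epsilon$ and $a(v,Y)$.

Let $P$ be a component of $\Delta$, with coefficient $d>0$. Then $0\leq v(P)\lesssim a(v,Y)$ by \eqref{l_mult}, and $0\leq d\,v(P_Y)\leq v(\Delta_Y)\leq a(v,Y)$. So $P\in T(\cS)$, and hence $V\subset T(\cS)$.

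Now (1) is Theorem~\ref{t_B} with $D=0$. If $V$ contains a big class, then $0\in\BigC(X/U)+V$. Every model is a nef model of $0$, so (2) follows from (1). Finally, $D+tB$ and $B+D/t$ have the same nef models, so (3) follows from Theorem~\ref{t_C}.
\end{proof}

\begin{proof}[Proof of \eqref{t_simple}]
This is a special case of (2) of \eqref{t_main}.
\end{proof}

\section{Proof of Corollaries}

\begin{proof}[Proof of \eqref{c_all}]
Every pair $(Y,\Delta_Y)$ in the statement is kawamata log terminal. So $X$ and $Y$ have small $\Q$-factorialisations, by \cite[Corollary 1.4.3]{BCHM}, and these are crepant. Thus we may assume that $X$ is $\Q$-factorial, and it suffices to prove both claims for $\Q$-factorial $Y$. The first is then (2) of
\eqref{t_main}, with $\epsilon=1$.

Fix $Y$. There are $b\in\R$ and a divisor $P$ supported on $\Delta_Y$ such that $b(K_Y+\Delta_Y)+P\equiv_UA+F$, where $A$ is ample over $U$ and $F\geq0$. For small $\eta>0$, the divisor $\Theta=\Delta_Y+\eta(F-P)$ is effective, $(Y,\Theta)$ is kawamata log terminal, $1+\eta b>0$, and
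\[
(1+\eta b)(K_Y+\Delta_Y)\equiv_UK_Y+\Theta+\eta A.
\]
If $-(K_Y+\Delta_Y)$ is nef over $Z$, then $-(K_Y+\Theta+\frac\eta2A)$ is ample over $Z$. So $Y\to Z$ contracts a face which is spanned by $(K_Y+\Theta+\frac\eta2A)$-negative extremal rays. By the cone theorem there are finitely many such rays.
\end{proof}

\begin{proof}[Proof of \eqref{c_exist}]
By (3) of \eqref{t_main}, the $Y_i$ form a finite set. So for $i\gg0$ the model $Y_i$ occurs infinitely often. The set of classes with a given nef model is closed, and hence $Y_i$ is a nef model of $D$.

In an infinite $D$-MMP with scaling of an ample divisor $B$, each $X_i$ is a nef model of $D+t_iB$ for some $t_i>0$. The $X_i$ are distinct, because at each step $\lambda_{X_i,v}(D)$ does not decrease for any $v$, and increases for some $v$. So $\inf\epsilon_0(X_i)=0$, by (3) of \eqref{t_main}. Conversely, each
$\epsilon_0(X_i)$ is positive, by (2) of \eqref{l_mult} applied on $X_i$.
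\end{proof}

\begin{proof}[Proof of \eqref{c_foliation}]
Let $Y$ be a kawamata log terminal model, and let $E$ be a prime divisor on a resolution $q\colon W\to Y$. Put $\iota(E)=0$ if $E$ is invariant, and $\iota(E)=1$ otherwise. The foliated log discrepancy is
\[
a(E,\cF_Y)=\mult_E(K_{\cF_W}-q^*K_{\cF_Y})+\iota(E),
\]
and our hypothesis is that $a(E,\cF)\geq0$ for all $E$.

We claim that $a(E,\cF_Y)\leq a(E,Y)$. Let $c$ be the corank of $\cF$, and let $N_Y=K_Y-K_{\cF_Y}$ be the determinant of the conormal sheaf. At the generic point of $E$, the saturation of $\cO_W(N_W)$ in $\Omega^c_W(\log E)$ is $\cO_W(N_W+(1-\iota(E))E)$. Also
\[
a(E,Y)-a(E,\cF_Y)=\mult_E(N_W-q^*N_Y)+1-\iota(E).
\]
So we must show that a local generator of $\cO_Y(mN_Y)$, where $mN_Y$ is Cartier, is regular at $E$ as a section of $\Omega^c_W(\log E)^{\otimes m}$. This can be checked after a finite cover. The local index one cover of $N_Y$ is kawamata log terminal, and on it the generator is a unit times the $m$th power of a reflexive $c$-form.
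This form is regular on any resolution, by \cite[Theorem 1.4]{GKKP}. The claim follows.

Put $b(E,Y)=(1-t)a(E,Y)+t\,a(E,\cF_Y)$, so that $\lambda_{Y,\ord_E}(D)=b(E,Y)-b(E,X)$. If $X\rto Y$ is $D$-non-positive, then
\[
(1-t)a(E,X)\leq b(E,X)\leq b(E,Y)\leq a(E,Y).
\]
Hence the set $\cS$ of such models is tame, and $D\in T(\cS)$. If $D$ is big, then Theorem~\ref{t_B}, applied to $\cC=\{0\}$ and the zero class, shows that $\cS$ is finite. This gives (1). Part (2) follows from \eqref{c_exist}.
\end{proof}

\section{Examples}\label{s_examples}

\begin{example}[Kodaira dimension $n-1$]\label{e_kappa}
Let $n\geq3$, and let $Z\subset\PP^1\times\PP^1\times\PP^{n-1}$ be a general hypersurface of degree $(2,2,n+1)$. Its Picard group is freely generated by the hyperplane classes $h_1$, $h_2$, $h_3$, and $K_Z=h_3$. Each projection to a product of two factors contracts a curve, so the $h_i$ span the nef cone. Therefore
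$\operatorname{Aut}(Z)$ fixes $h_1+h_2+h_3$. It is thus a linear algebraic group, and it is finite because $Z$ is not uniruled.

The two projections to $\PP^1\times\PP^{n-1}$ define birational involutions, which are small and crepant since $K_Z$ is nef. Modulo $h_3$, one fixes $h_1$ and sends $h_2$ to $2h_1-h_2$, and the other acts symmetrically. So their composite $g$ has infinite order.

Let $z\in Z$ be very general, and let $X_k$ be the blow up of $Z$ at $g^k(z)$. Then $\kappa(X_0)=n-1$, and $g^k$ lifts to a small crepant map $X_0\rto X_k$. Hence $\epsilon_0(X_k)=1$. The exceptional divisor of $X_k$ is the union of the $K_{X_k}$-negative curves. So an isomorphism $X_k\to X_l$ descends to an automorphism of $Z$ which sends $g^k(z)$ to
$g^l(z)$. It follows that the $X_k$ fall into infinitely many isomorphism classes.
\end{example}

\begin{example}[Terminal models]
Let $S$ be the blow up of $\PP^2$ at nine very general points, and let $A$ be very ample on $S$. Let $P=\PP_S(\cO_S\oplus\cO_S(A))$. Its tautological divisor $M$ is free and big, and contracts only a section $S_0$, whose normal bundle is $-A$. Let $X\to P$ be the double cover branched along a general member of $|2mM|$. For $m\gg0$, this is a smooth threefold of
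general type, and the cover splits over an analytic neighbourhood of $S_0$.

There are infinitely many $(-1)$-curves $C\subset S_0$, so the degrees $r=A\cdot C$ are unbounded. Add to $M$ the pullback of an ample divisor from the contraction of $C$ in $S$. The resulting divisor defines a morphism $X\to Z$ which contracts only the two copies of $C$. Near each copy, $X$ is analytically the total space of $\cO(-1)\oplus\cO(-r)$. This is one of the two
geometric quotients of $\CC^4$ by $\CC^*$ acting with weights $(1,1,-1,-r)$.

For $r\geq2$, the variety $Y=\Proj_Z\bigoplus_{k\geq0}\cO_Z(-kK_Z)$ is locally the other quotient. So $Y$ is a small model of $X$ with exactly two singular points, both of type $\frac1r(1,1,-1)$. Thus $X$ has infinitely many non-isomorphic terminal models.
\end{example}

\begin{example}[Irrational classes]
Oguiso \cite{Ogu} constructs a Calabi--Yau threefold of Picard number two with infinitely many birational automorphisms. The nef cones of its minimal models accumulate at the two boundary rays of the movable cone, which are irrational. All these models have $\epsilon_0=1$. If $D$ spans one of these rays and $B$ is ample, then infinitely many of them are nef models of classes
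$D+tB$ with $t>0$.
\end{example}

\end{document}
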